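# Generic Adequacy for Guarded Iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** The metalanguage for guarded iteration of Goncharov, Rauch and Schröder has a generic denotational semantics, but its adequacy theorem concerns one monad on sets and one signature. We prove soundness and adequacy for every signature, for open programs of all types, and for every guarded Elgot monad on a distributive category with countable coproducts and the function spaces needed to interpret the language. No order, metric or uniqueness of fixpoints is assumed. We then show that two programs have the same denotation in all these models if and only if they have the same operational behaviour. Given uniformity, the remaining Elgot laws are necessary for this. The result fails without countable coproducts, even for guarded iterative monads on toposes.

## 1 Introduction

Executing a program produces a system of equations, with one unknown for each reachable state. Soundness of the reduction rules says that the denotations of the states solve this system. Adequacy says that they form the intended solution. Proofs of adequacy usually rest on a property that singles this solution out, such as being least or unique. An Elgot monad offers no such property. It has only an operator that chooses solutions, subject to a few laws.

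Goncharov, Rauch and Schröder [GRS] interpret a higher-order language with guarded loops over an arbitrary suitable monad. Their soundness and adequacy theorem [GRS, Theorem 16] covers closed programs over the operations *zero*, *succ*, *pred* and *put*, interpreted in the monad $X\times\mathbb N^*+\mathbb N^\omega$ on sets. They propose generic versions as further work. We obtain the following results.

- **Adequacy (Theorem 7).** In every model based on a guarded Elgot monad and a category with countable coproducts, a program denotes the value of its execution tree. This covers all monads of [GRS, Example 3], including those with non-unique fixpoints. It also covers unguarded Elgot monads, where a guard may be interpreted by the unit.
- **Completeness (Theorem 13).** Two open programs, of any type and over any signature, are equal in all models exactly when they behave alike.
- **Necessity (Theorems 17 and 18).** In the presence of uniformity, none of the other Elgot laws can be omitted. Countable coproducts cannot be omitted either.

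The main obstacle is that the denotational semantics cuts an execution at the heads of its nested loops, while the operational semantics cuts it at the guards. We show that the Elgot laws make the choice of cuts irrelevant, and use this fact inside a logical predicate.

**Related work.** The language descends from that of Geron and Levy [GL], who prove adequacy for the maybe monad. Reading adequacy as an equation between a program and its effect tree is due to Plotkin and Power [PP], who treat recursion by order-theoretic approximation. Kavvos [K] extends their theorem to infinitary operations. Frumin, Timany and Birkedal [FTB] prove adequacy for the particular model of guarded interaction trees. Goncharov [G] develops the theory of guarded function spaces, without an operational semantics. Ghalayini and Krishnaswami [GK] prove an equational calculus for a first-order language complete for distributive Elgot categories, by a term model. We know of no earlier adequacy theorem for a higher-order language over arbitrary Elgot monads.

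Theorem 13 is an analogue, for higher-order programs with data, of the description of iteration theories by trees [BE]. Our patterns and behaviours follow typed normal form bisimulation [LL]. The logical predicate follows Tait [T], with the reflection and reification steps of normalization by evaluation [BS]. Theorem 18 uses the idea behind the undecidability of program schemes [LPP]. Simpson [S] found a related dependence of adequacy on the arithmetic of a topos.

**Plan of the paper.** Section 2 evaluates trees in a guarded Elgot monad. Section 3 recalls the language and defines its execution trees. Sections 4 and 5 prove adequacy and completeness. Section 6 examines the hypotheses, and Section 7 concludes.

## 2 Guarded Elgot Monads and Trees

Let $T$ be a strong monad on a distributive category $\mathbf C$, with unit $\eta$, Kleisli lifting $(-)^*$ and strength $\tau$. Let $\delta\colon W\times T(Y+Z)\to T(W\times Y+W\times Z)$ be $\tau$ followed by distributivity.

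**Guarded iteration.** A notion of guardedness relates morphisms $f\colon X\to TY$ to coproduct summands $\sigma$ of $Y$. We write $f\colon X\to_\sigma TY$, and use $\to_2$ for the second summand. The axioms are:

- **(trv)** $(T\mathrm{in}_1)f$ is guarded in $\mathrm{in}_2$.
- **(sum)** If $f$ and $g$ are $\sigma$-guarded, so is $[f,g]$.
- **(cmp)** If $f\colon X\to_2T(Y+Z)$ and $g\colon Y\to_\sigma TV$, then $[g,h]^*f$ is $\sigma$-guarded for every $h\colon Z\to TV$.
- **(str)** If $f$ is $\sigma$-guarded, then $\tau(\mathrm{id}\times f)$ is $(\mathrm{id}\times\sigma)$-guarded.

Guardedness is stable under isomorphisms, Kleisli precomposition and passage to smaller summands [GRS, Lemma 1].

The monad is *guarded Elgot* if it assigns $f^\dagger\colon X\to TY$ to every $f\colon X\to_2T(Y+X)$, subject to the following laws:

- *Fixpoint:* $f^\dagger=[\eta,f^\dagger]^*f$.
- *Naturality:* $g^*f^\dagger=([(T\mathrm{in}_1)g,\eta\,\mathrm{in}_2]^*f)^\dagger$.
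- *Codiagonal:* $(T[\mathrm{id},\mathrm{in}_2]f)^\dagger=f^{\dagger\dagger}$, for $f\colon X\to T((Y+X)+X)$ guarded in both copies of $X$.
- *Uniformity:* $fh=T(\mathrm{id}+h)g$ implies $f^\dagger h=g^\dagger$.
- *Strength:* $\tau(\mathrm{id}\times f^\dagger)=(\delta(\mathrm{id}\times f))^\dagger$.

It is *guarded iterative* if the fixpoint law has exactly one solution. The other laws then follow.

Naturality and uniformity together give, for guarded $f$ and $g$,
$$fh=T(o+h)g\quad\Longrightarrow\quad f^\dagger h=(To)g^\dagger.\tag{1}$$
For $f\colon W\times X\to_2T(Y+X)$ put $f^\ddagger=(T(\mathrm{pr}_2+\mathrm{id})\delta\langle\mathrm{pr}_1,f\rangle)^\dagger$. By [GRS, Lemma 4 and Theorem 5], this operator satisfies the fixpoint law with parameter $W$, commutes with reindexing of $W$, and satisfies
$$\tau\langle\mathrm{pr}_1,f^\ddagger\rangle=(\delta\langle\mathrm{pr}_1,f\rangle)^\dagger.\tag{2}$$

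**Standing assumptions.** The monad $T$ is guarded Elgot, and $\mathbf C$ has countable coproducts. As in [GRS, Section 5], the presheaves $\mathrm{Hom}_\sigma(-,TY)$ of guarded morphisms are representable, and the exponentials needed for function types exist. Representability extends (sum) to all coproducts that exist.

Write $b\cdot a=[\eta\,\mathrm{in}_1,b]^*a$. This composition is associative, and a composite is guarded if either factor is. The next law is known [GSRP]. We include a proof for convenience.

**Lemma 1 (Dinaturality).** *For $a\colon X\to_2T(Y+Z)$ and $b\colon Z\to T(Y+X)$,*
$$(b\cdot a)^\dagger=[\eta,(a\cdot b)^\dagger]^*a.$$

*Proof.* We first show that $f^\dagger=(f\cdot f)^\dagger$ for guarded $f$. Let
$$u\colon X+X\to T((Y+(X+X))+(X+X))$$
act as $f$ on both copies of $X$. The first copy sends its $X$-output to the second copy in the rightmost summand. The second copy sends it to the first copy in the middle summand.

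By uniformity, $(T[\mathrm{id},\mathrm{in}_2]u)^\dagger=f^\dagger[\mathrm{id},\mathrm{id}]$. Two uses of the fixpoint law give $u^\dagger\mathrm{in}_1=T(\mathrm{id}+\mathrm{in}_1)(f\cdot f)$, so $u^{\dagger\dagger}\mathrm{in}_1=(f\cdot f)^\dagger$ by uniformity. The codiagonal law gives the claim.

Now let $w=[T(\mathrm{id}+\mathrm{in}_2)a,\ T(\mathrm{id}+\mathrm{in}_1)(b\cdot a\cdot b)]$, a guarded system on $X+Z$. The system $w\cdot w$ restricts to the square of $b\cdot a$ on $X$ and to the square of $a\cdot b$ on $Z$. By the claim and uniformity, $w^\dagger=[(b\cdot a)^\dagger,(a\cdot b)^\dagger]$. The fixpoint law for $w$, restricted to $X$, is the assertion. ∎

**Definition 2.** A *$T$-tree* is a finitely branching rooted tree in which some edges are marked *guarded* and every node $s$ carries an object $X_s$. Each node is either an *exit*, which has no children, or an *inner node*. An inner node carries a morphism
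$$r_s\colon X_s\to T\Big(\coprod_{s'\text{ child of }s}X_{s'}\Big),$$
guarded in the children reached by guarded edges. It is *silent* if it has a single child, with the same object, the edge is unguarded, and $r_s=\eta$. The tree is *productive* if every infinite branch contains infinitely many guarded edges.

In a productive tree we may use induction and recursion along unguarded edges. Let $S$ be the coproduct of the $X_s$ over all nodes, and $L$ the coproduct over all exits. Define $m_s\colon X_s\to T(L+S)$ as follows:

- at an exit, $m_s=\eta\,\mathrm{in}_1\mathrm{in}_s$;
- at an inner node, $m_s=[k_{s'}]_{s'}^*\,r_s$, where $k_{s'}=\eta\,\mathrm{in}_2\mathrm{in}_{s'}$ for a guarded edge and $k_{s'}=m_{s'}$ for an unguarded one.

Thus $m_s$ executes the tree up to the next guard. By (trv), (sum) and (cmp), the copairing $m\colon S\to T(L+S)$ is guarded in $S$. The *run* of the tree is $m^\dagger\mathrm{in}_{\mathrm{root}}\colon X_{\mathrm{root}}\to TL$.

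**Lemma 3 (Unfolding).** *The morphism $m^\dagger\mathrm{in}_s$ is the run of the subtree at $s$, followed by the inclusion of its exits. It equals $\eta\,\mathrm{in}_s$ at an exit and $[m^\dagger\mathrm{in}_{s'}]_{s'}^*\,r_s$ at an inner node.*

*Proof.* The first claim is (1), applied to the inclusion of the subtree. The second follows from the fixpoint law, since $[\eta,m^\dagger]^*k_{s'}=m^\dagger\mathrm{in}_{s'}$ for both kinds of edge. ∎

Choose a set of silent nodes in a productive tree and call them *jumps*. Deleting the edge below each jump, and declaring the jump an exit, breaks the tree into *pieces*. Let $X$ be the coproduct of the objects at the roots of the pieces, with inclusion $i\colon X\to S$. Let $g\colon X\to T(L+X)$ be the copairing of the runs of the pieces, where each jump is identified with the root below it.

**Lemma 4 (Cutting).**

1. *We have $m^\dagger i=[\eta,m^\dagger i]^*g$.*
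2. *Suppose that in each piece every path from the root to a jump contains a guarded edge. Then $g$ is guarded in $X$, and $m^\dagger i=g^\dagger$.*

*Proof.* Define $n\colon S\to_2T((L+X)+S)$ like $m$, except that a jump exits into $X$. Put $a=mi$ and $b=n^\dagger$. Then $g=bi$ by (1). Induction along unguarded edges gives
$$m=[[\eta\,\mathrm{in}_1,a],\eta\,\mathrm{in}_2]^*n.$$
Consider
$$n'=[(T\mathrm{in}_1)[\eta\,\mathrm{in}_1,a],\eta\,\mathrm{in}_2]^*n\colon S\to T((L+S)+S).$$
By (cmp), it is guarded in both copies of $S$. We have $T[\mathrm{id},\mathrm{in}_2]n'=m$, and $n'^\dagger=a\cdot b$ by naturality. The codiagonal law yields $m^\dagger=(a\cdot b)^\dagger$.

By the fixpoint law, $[\eta,m^\dagger]^*a=m^\dagger i$. Hence
$$m^\dagger=[\eta,m^\dagger]^*(a\cdot b)=[\eta,m^\dagger i]^*b,$$
and composing with $i$ proves the first part.

Under the hypothesis of the second part, the recursion that defines $ni$ meets no jump. So $ni=T(\mathrm{in}_1+\mathrm{id})a$, and therefore $g=[\eta,b]^*ni=b\cdot a$. This is guarded, and Lemma 1 gives $g^\dagger=[\eta,m^\dagger]^*a=m^\dagger i$. ∎

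## 3 The Metalanguage and Its Execution Trees

**Syntax.** Types are given by
$$A,B::=b\mid0\mid1\mid A+B\mid A\times B\mid A\to_\Delta B.$$
Here $b$ is a base type, and $\Delta$ is a list of distinct exceptions $e\colon E^\alpha$, each tagged as guarded ($\alpha=\mathsf g$) or unguarded ($\alpha=\mathsf u$).

A signature has *value symbols* $f\colon A\to B$, whose types contain no function types, and *effect symbols* $f\colon A\to B[C]$. We allow exceptions and effect symbols to have arbitrary types, so loops may carry closures. Values and computations are
$$\begin{aligned}
v,w::={}&x\mid f(v)\mid\star\mid\langle v,w\rangle\mid\mathsf{inl}\,v\mid\mathsf{inr}\,v\mid\lambda x.p\\
p,q::={}&\mathsf{ret}\,v\mid\mathsf{raise}_e\,v\mid\mathsf{init}\,v\mid v\,w\mid\mathsf{case}\ v\ \mathsf{of}\ \langle x,y\rangle\mapsto p\\
&\mid\mathsf{case}\ v\ \mathsf{of}\ \mathsf{inl}\,x\mapsto p;\ \mathsf{inr}\,y\mapsto q\\
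&\mid\mathsf{gcase}\ f(v)\ \mathsf{of}\ \mathsf{inl}\,x\mapsto p;\ \mathsf{inr}\,y\mapsto q\\
&\mid\mathsf{do}\ x\leftarrow p;q\mid\mathsf{handle}\ e\ \mathsf{in}\ p\ \mathsf{with}\ x.q\mid\mathsf{handleit}\ e=v\ \mathsf{in}\ x.q.
\end{aligned}$$
The judgements are $\Gamma\vdash v\colon A$ and $\Delta\mid\Gamma\vdash p\colon A$, and terms come with their derivations. The rules are those of [GRS]. They are standard and leave $\Delta$ unchanged, with these provisos:

- The term $\mathsf{raise}_e\,v$ requires $e\colon E^{\mathsf u}$ in $\Delta$ and $v\colon E$.
- A function of type $A\to_\Delta B$ has its body typed in $\Delta$ and is applied in $\Delta$.
- In $\mathsf{gcase}$ with $f\colon A\to B[C]$, we have $x\colon B$ and $y\colon C$, and the tags of $\Delta$ may be changed arbitrarily in $q$.
- In $\mathsf{handle}$, the term $p$ is typed in $\Delta,e\colon E^{\mathsf u}$, and $x\colon E$.
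- In $\mathsf{handleit}$, the body $q$ is typed in $\Delta,e\colon E^{\mathsf g}$, and $v,x\colon E$.

**Definition 5.** A *model* is a pair $(\mathbf C,T)$ satisfying the standing assumptions, together with an object for each base type, a morphism for each value symbol, and a morphism $[\![A]\!]\to_2T([\![B]\!]+[\![C]\!])$ for each effect symbol.

**Denotations.** For a result type $A$ and exceptions of types $E_1,\dots,E_n$, the object of *outcomes* is $O=[\![A]\!]+[\![E_1]\!]+\dots+[\![E_n]\!]$, bracketed to the left. A computation denotes a morphism $[\![\Gamma]\!]\to TO$ that is guarded in the guarded exceptions. Function types represent such guarded morphisms.

The terms $\mathsf{ret}$ and $\mathsf{raise}$ return the corresponding outcome. The constructs $\mathsf{do}$ and $\mathsf{handle}$ denote $k^*\tau\langle\mathrm{id},[\![p]\!]\rangle$, where $k$ passes the relevant outcome to $[\![q]\!]$ and returns all others. Finally,
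$$[\![\mathsf{gcase}\dots]\!]=[[\![p]\!],[\![q]\!]]^*\delta\langle\mathrm{id},[\![f]\!][\![v]\!]\rangle,\qquad[\![\mathsf{handleit}\dots]\!]=[\![q]\!]^\ddagger\langle\mathrm{id},[\![v]\!]\rangle.$$
Substitution of values is interpreted by precomposition, since all clauses commute with reindexing.

**Pure symbols and patterns.** We regard each value symbol $f\colon A\to B$ as a *pure* effect symbol $A\to B[0]$, always interpreted by $\eta\,\mathrm{in}_1[\![f]\!]$. Take an innermost occurrence of $f(v)$ and the smallest computation $p[f(v)/y]$ containing it. Replace this computation by
$$\mathsf{gcase}\ f(v)\ \mathsf{of}\ \mathsf{inl}\,y\mapsto p;\ \mathsf{inr}\,z\mapsto\mathsf{init}\,z.$$
This preserves types and denotations. Repeating it, we may assume that no value symbols occur in values.

Base types and function types are *atomic*. A *world* is a context of atomic types. A *pattern* $\pi$ is a value built from $\star$, pairs, injections and distinct variables of atomic type, and these variables form a world $\Gamma_\pi$. Up to renaming, a type $A$ has finitely many patterns, and $[\![A]\!]\cong\coprod_\pi[\![\Gamma_\pi]\!]$.

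Every context therefore splits into finitely many worlds, and it suffices to study computations in worlds. In a world, each value is uniquely of the form $\pi[u_1,\dots,u_k]$, where the *components* $u_j$ are variables or abstractions. Variables of patterns are always chosen fresh, and $\mathrm{pr}$ denotes a projection to a smaller world.

**Execution.** A *frame* is either $\mathsf{do}\ x\leftarrow\square;q$, which *catches* $\mathsf{ret}\,v$, or $\mathsf{handle}\ e\ \mathsf{in}\ \square\ \mathsf{with}\ x.q$, which catches $\mathsf{raise}_e\,v$. A *configuration* $K[p]$ is a stack of frames around a computation in a world. Its parts are well typed, but the types at each hole need only match up to tags. Configurations have denotations, since the clauses for frames ignore tags.

Taking $K$ maximal, each configuration is of exactly one of three kinds. The term $\mathsf{init}\,v$ cannot arise, because a world has no value of type $0$.

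*Exits* are the $K[t]$ where $t$ is $\mathsf{ret}\,v$ or $\mathsf{raise}_e\,v$ and no frame catches $t$. The *payload* is $v$. The outcome $t$ defines a morphism $o_c\colon[\![\Gamma]\!]\to O$ for the exit $c$ in world $\Gamma$.

*Silent configurations* have one successor. A $\mathsf{case}$ on a constructor and an applied abstraction are contracted as usual. If $F$, with continuation $x.q$, is the innermost frame catching $t$, and $t$ carries the value $v$, then
$$K[F[K'[t]]]\to K[q[v/x]].$$
Loops unfold by
$$K[\mathsf{handleit}\ e=v\ \mathsf{in}\ x.q]\to K[\mathsf{handle}\ e\ \mathsf{in}\ q[v/x]\ \mathsf{with}\ y.\,\mathsf{handleit}\ e=y\ \mathsf{in}\ x.q].$$

*Requests* have a *head*, a payload $v$, and one successor for each *answer*. The world of that successor is extended by the variables of the answer.

- The configuration $K[\mathsf{gcase}\ f(v)\ \mathsf{of}\ \mathsf{inl}\,x\mapsto p;\mathsf{inr}\,y\mapsto q]$ has head $f$. The answers $\mathsf{inl}\,\pi$ lead to $K[p[\pi/x]]$ by unguarded edges. The answers $\mathsf{inr}\,\pi$ lead to $K[q[\pi/y]]$ by guarded edges.
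- The configuration $K[z\,v]$, for a variable $z\colon A\to_\Delta B$, has head $z$. The answers $t=\mathsf{ret}\,\pi$ and $t=\mathsf{raise}_e\,\pi$ lead to $K[t]$. The edge is guarded exactly when $t$ raises an exception that is guarded in $\Delta$.

Unfolding these rules from $c$ gives the *execution tree* of $c$, a purely syntactic object. In a model it becomes a $T$-tree. A node in world $\Gamma$ carries $[\![\Gamma]\!]$. A request carries $\tau\langle\mathrm{id},h\rangle$, with $h=[\![f]\!][\![v]\!]$ or $h=[\![z\,v]\!]$, followed by the splitting into answers. This morphism is suitably guarded by (str).

If the tree is productive, we write $\mathrm{run}(c)$ for its run and $o\colon L\to O$ for the copairing of the outcomes of its exits. Put $[\![c]\!]^+=\tau\langle\mathrm{id},[\![c]\!]\rangle$.

**Lemma 6.** *At an exit, $[\![c]\!]=\eta\,o_c$. At an inner node with children $c'$,*
$$[\![c]\!]=[[\![c']\!]]_{c'}^*\,r_c,\qquad[\![c]\!]^+=[T(\mathrm{pr}\times\mathrm{id})[\![c']\!]^+]_{c'}^*\,r_c.$$

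*Proof.* For exits and silent steps, use substitution, the $\beta$-laws, the monad laws and the fixpoint law for $(-)^\ddagger$. For a request, associativity of Kleisli composition moves the frames into the branches, and distributivity splits the answer into patterns. The last equation follows because $r_c$ passes the context on unchanged. ∎

## 4 Soundness and Adequacy

**Theorem 7 (Soundness and Adequacy).** *Let $\Delta\mid\Gamma\vdash p\colon A$, with $\Gamma$ a world. The execution tree of $p$ is productive, and every exit raising an exception that is guarded in $\Delta$ lies below a guarded edge. In every model,*
$$[\![p]\!]=(To)\,\mathrm{run}(p).$$

Over sets this takes a familiar form. Suppose that $\mathbf C=\mathbf{Set}$, that the types of effect symbols contain no function types, and that $p$ is closed. Evaluating pure requests as they arise gives an *effect tree* $|p|$. Its leaves lie in $O$, and a node $f(d)$ has one child for each element of $[\![B]\!]+[\![C]\!]$.

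Let $\mathcal E$ be the set of such trees in which every infinite branch takes a $C$-child infinitely often. Define $\mu\colon\mathcal E\to_2T(O+\mathcal E)$ as $m$ was defined, by executing a tree up to the next $C$-child.

**Corollary 8.** *In this situation, $[\![p]\!]=\mu^\dagger(|p|)$.*

*Proof.* An element of $S$ is a node together with a valuation of its world, so it has an effect tree. This defines $h\colon S\to\mathcal E$. Induction along unguarded edges gives $\mu h=T(o+h)m$. Apply (1) and Theorem 7. ∎

For the signature and monad of [GRS, Section 6], with *pred* declared pure, $|p|$ is a path of outputs. Then $\mu^\dagger(|p|)$ is its trace, together with its outcome if the path is finite. This instance is the small-step form of [GRS, Theorem 16].

We prove Theorem 7 through a stronger property, which also supplies an induction principle for Section 5. A *probe* of a value is a computation $u\,\pi$, where $u$ is a component of function type and $\pi$ is a pattern of its argument type. Inductively, a computation is *grounded* if all probes of all payloads in its tree are grounded. A value is grounded if all its probes are.

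Fix a model. We define *good* values and configurations by induction on types. A value in $\Gamma$ is good if, for each of its components $u\colon A\to_\Delta B$, the computation $u\,w$ is good for $\Delta$ whenever $w\colon A$ is good in a world extending $\Gamma$. Good values thus stay good in larger worlds. A configuration $c$ in $\Gamma$ is *good for $\Delta$* if the following hold.

- **(G1)** Its tree is productive.
- **(G2)** $[\![c]\!]^+=(To^+)\,\mathrm{run}(c)$, where $o^+\colon L\to[\![\Gamma]\!]\times O$ is $\langle\mathrm{pr},o_l\rangle$ on the exit $l$.
- **(G3)** Every exit has a good payload. An exit raising an exception that is guarded in $\Delta$ lies below a guarded edge.
- **(G4)** Every request has a grounded payload.

**Lemma 9.** *Let $\theta$ substitute good values in a world for all variables of $\Xi$. If $\Xi\vdash v\colon A$, then $v\theta$ is good. If $\Delta\mid\Xi\vdash p\colon A$, then $p\theta$ is good for $\Delta$.*

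Two auxiliary facts are needed.

**Lemma 10.** *Let $c$ be an inner node. Suppose that its children are good for $\Delta$, except that a child below a guarded edge need only be good for $\Delta$ with all tags reset to $\mathsf u$. If $c$ is a request, suppose that its payload is grounded. Then $c$ is good for $\Delta$.*

*Proof.* Conditions (G1), (G3) and (G4) are immediate. For (G2), compare Lemmas 3 and 6. ∎

**Lemma 11.** *Patterns are good, and good values are grounded.*

*Proof.* We prove both claims by induction on the type. It suffices to treat $A\to_\Delta B$.

Let $z$ be a variable of this type and let $w$ be good. By induction, $w$ is grounded. The children of $z\,w$ are exits whose payloads are patterns of smaller types, hence good. Those that raise guarded exceptions lie below guarded edges. By Lemma 10, $z\,w$ is good.

Now let $u$ be good. A pattern $\pi$ of $A$ is good by induction, so $u\,\pi$ is good. The payloads of its requests are grounded by (G4). The payloads of its exits are good and have smaller types, so they are grounded as well. Hence $u\,\pi$ is grounded. ∎

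*Proof of Theorem 7.* By Lemma 11, the identity substitution consists of good values. So $p$ is good by Lemma 9. Composing (G2) with $T\mathrm{pr}_2$ gives the equation. The syntactic assertions follow from (G1) and (G3) in any one model, for instance the terminal category. ∎

The same argument, with Lemma 11, shows that **every computation in a world is grounded**.

*Proof of Lemma 9.* We use induction on the derivation, and suppress $\theta$ in the notation.

The cases of variables, value constructors, application, $\mathsf{ret}$ and $\mathsf{raise}$ follow from the definitions. For $\mathsf{raise}$, recall that the exception is unguarded. The case of $\mathsf{init}$ is vacuous. For abstraction and both forms of $\mathsf{case}$, take one silent step and use Lemma 10.

For $\mathsf{gcase}$, the patterns substituted into the branches are good and the payload is grounded, by Lemma 11. Tags change only below guarded edges, so Lemma 10 applies again.

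*Frames.* Consider $F[p]$, where $F$ has continuation $x.q$. Its tree is the tree of $p$, except that each exit caught by $F$ becomes a silent node followed by the tree of $q[w/x]$, where $w$ is the payload. Take these silent nodes as jumps.

By induction $p$ is good. Hence each $w$ is good, and so is each $q[w/x]$. A branch meets at most one jump, so (G1), (G3) and (G4) are inherited from the pieces.

For (G2), write $[\![F[p]]\!]^+=k^*[\![p]\!]^+$. Here $k$ runs $q$ on a caught outcome, returns any other outcome, and retains the context. By (G2) for $p$,
$$[\![F[p]]\!]^+=(ko^+)^*\,\mathrm{run}(p).$$
On an uncaught exit, $ko^+$ returns the context and the outcome. On a caught exit, substitution and (G2) for $q[w/x]$ give
$$ko^+=T(\mathrm{pr}\times\mathrm{id})[\![q[w/x]]\!]^+=(To^+)\,\mathrm{run}(q[w/x]),$$
where the last $o^+$ projects to $\Gamma$. By Lemmas 3 and 4(1), the whole expression is $(To^+)\,\mathrm{run}(F[p])$.

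*Loops.* Write $H(w)$ for $\mathsf{handleit}\ e=w\ \mathsf{in}\ x.q$, and consider $H(v)$ in $\Gamma$. Its tree breaks into pieces rooted at configurations $H(w)$, in worlds extending $\Gamma$. Each piece consists of a silent root followed by a copy of the tree of $q[w/x]$. In this copy, each exit with outcome $\mathsf{raise}_e\,w'$ has become a jump to $H(w')$.

By induction along the tree, every such $w$ is good, and every $q[w/x]$ is good for $\Delta,e\colon E^{\mathsf g}$. By (G3), each path from the root of a piece to a jump contains a guarded edge. An infinite branch either stays in one piece eventually or crosses infinitely many pieces, so (G1) holds. Conditions (G3) and (G4) are inherited from the pieces.

Let $X$, $i$ and $g$ be as in Lemma 4. Define $k\colon X\to[\![\Gamma]\!]\times[\![E]\!]$ to be $\langle\mathrm{pr},[\![w]\!]\rangle$ on the summand of $H(w)$, and put
$$\varphi=\delta\langle\mathrm{pr}_1,[\![q]\!]\rangle\colon[\![\Gamma]\!]\times[\![E]\!]\to_2T([\![\Gamma]\!]\times O+[\![\Gamma]\!]\times[\![E]\!]).$$
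On the summand of $H(w)$, substitution gives $\varphi k=\delta\langle\mathrm{pr},[\![q[w/x]]\!]\rangle$. By Lemma 3, the silent root does not change the run of a piece. So (G2) for all the $q[w/x]$ yields
$$\varphi k=T(o^++k)\,g.$$
By (1) and Lemma 4(2), $\varphi^\dagger k=(To^+)g^\dagger=(To^+)m^\dagger i$. At the root, the left side is $\varphi^\dagger\langle\mathrm{id},[\![v]\!]\rangle$, which equals $[\![H(v)]\!]^+$ by (2). This is (G2). ∎

## 5 Completeness

Equivalent programs may have different execution trees. They may evaluate different pure symbols, do so in different orders, or pass on different but equivalent functions. We now abstract from these differences.

A *structure* $\mathbb A$ assigns a set to each base type and a function to each pure symbol. An *environment* for a world sends base variables to elements of $\mathbb A$ and function variables to *names*. Each function type has its own countably infinite set of names. A node is *visible* if it is an exit or a request with a non-pure head.

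**Definition 12.** Let $c$ be a node of the tree of a computation, and let $\rho$ be an environment. The *behaviour* $\beta(c,\rho)$ is the following coinductively defined tree.

Follow silent steps and pure requests from $c$, answering the requests according to $\mathbb A$ and extending $\rho$ accordingly. By productivity, this reaches a visible node, with payload $\pi[u_1,\dots,u_k]$. The root of $\beta(c,\rho)$ is labelled by:

- the head, which is an effect symbol, the name $\rho(z)$ of the called variable, or, at an exit, $\mathsf{ret}$ or $e$ together with the type of the payload;
- the pattern $\pi$ and the elements $\rho(u_j)$ for the base components.

The root has one subtree for each *move*. An *answer move* consists of an answer $a$ and an environment $\alpha$ for its variables. It leads to $\beta(c_a,\rho\alpha)$, where $c_a$ is the corresponding successor. A *probe move* consists of the position $j$ of a function component, an argument pattern $\pi'$ and an environment $\alpha$ for $\Gamma_{\pi'}$. It leads to $\beta(u_j\,\pi',\rho\alpha)$.

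For computations of the same type in a world, write $p\approx q$ if their behaviours agree for all structures and environments. In a general context, require this after every substitution of patterns for the variables.

**Tree models.** A label determines its set of moves. For a structure $\mathbb A$, let $TX$ be the set of possibly infinite trees whose nodes are either leaves in $X$ or labels with one subtree per move. A function is $\sigma$-guarded if none of its values is a single leaf in $\sigma$. This monad is guarded iterative and its guarded morphisms are representable: it is [GRS, Example 13] over the identity monad. Interpret base types and pure symbols by $\mathbb A$.

For a head $h$ and a semantic value $d=\pi[d_1,\dots,d_k]$, let $N_h(d)$ be the tree with the corresponding root label and the following subtrees:

- at an answer move $(a,\alpha)$, the leaf $a[{\uparrow}\alpha]$;
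- at a probe move $(j,\pi',\alpha)$, the tree ${\downarrow}^*(d_j(\pi'[{\uparrow}\alpha]))$.

Here ${\uparrow}\alpha$ keeps data unchanged and replaces each name $n$ by the function $N_n$. The map $\downarrow$ sends an outcome with head $h'$ and value $d'$ to $N_{h'}(d')$, a tree without leaves in $X$. These definitions proceed by recursion on types. No $N_h(d)$ is a leaf, so all guardedness requirements hold. Interpreting each non-pure effect symbol $f$ by $N_f$ gives the *tree model* of $\mathbb A$.

**Theorem 13 (Completeness).** *For computations $\Delta\mid\Gamma\vdash p,q\colon A$, the following are equivalent:*

1. *$p\approx q$.*
2. *$[\![p]\!]=[\![q]\!]$ in every model.*
3. *$[\![p]\!]=[\![q]\!]$ in every tree model.*

The hard implication is from 1 to 2. We would like to run both programs together, restricted to the states compatible with the pure tests made so far. A distributive category need not contain an object of such states. We therefore repeat the tests at every step, and reason about their results through set-valued functors.

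Call a functor $\mathbf C\to\mathbf{Set}$ a *point* if it preserves finite products and finite coproducts.

**Lemma 14.** *The points of a distributive category are jointly faithful.*

*Proof.* By Cockett and Lack [CL], every distributive category has a full embedding, preserving finite products and coproducts, into the product of an extensive category with finite products and a preorder. The first component of this embedding is faithful. So we may assume that $\mathbf C$ is extensive.

Let $f\ne g\colon X\to Y$. The summands of $X$ form a Boolean algebra, and those on which $f$ and $g$ agree form a proper ideal. Choose an ultrafilter $U$ disjoint from this ideal, and put
$$FZ=\operatorname{colim}_{X'\in U}\mathrm{Hom}(X',Z).$$
The colimit is filtered, so $F$ preserves finite products. No member of $U$ maps to $0$. By extensivity, a map from a member of $U$ to $Z_1+Z_2$ factors through exactly one injection on some smaller member, and injections are monic. So $F$ preserves finite coproducts. Finally, $Ff$ and $Fg$ differ on the class of $\mathrm{id}_X$. ∎

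A *record* $R$ is a world built in stages. Each stage adds either unconstrained variables, or the variables of a pattern $\pi$ together with a *constraint* $f(v)=\pi$. Here $f$ is pure and $v$ uses only earlier variables. A *solution* of $R$ is a point $F$ together with an element $x\in F[\![R]\!]$ that satisfies the constraints.

For $k,k'\colon[\![R]\!]\times X\to Z$, write $k\equiv_Rk'$ if $Fk(x,y)=Fk'(x,y)$ for all solutions $(F,x)$ and all $y\in FX$. We omit $X$ when it is $1$. This relation is preserved by pairing and postcomposition. By Lemma 14, it is equality when $R$ has no constraints.

The distributive structure defines a morphism
$$\nu_R\colon[\![R]\!]\to[\![R]\!]+1$$
that evaluates the constraints in order. It overwrites the variables of $\pi$ by the components of $f(v)$, and fails if $f(v)$ does not match $\pi$. Under every point, it fixes solutions and returns only solutions or failure. By Lemma 14,
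$$k\equiv_Rk'\quad\Longrightarrow\quad[k,d]\,\nu_R=[k',d]\,\nu_R\qquad\text{for every }d\colon1\to Z.\tag{3}$$

**Lemma 15.** *Let $k_1\equiv_Rk_2\colon[\![R]\!]\times X\to TZ$. Then $k_1^*\tau\equiv_Rk_2^*\tau$. If both morphisms are guarded as required by a function type, their abstractions are also related by $\equiv_R$.*

*Proof.* Put $V=([\![R]\!]+1)\times[\![R]\!]$. Define $\hat k_i\colon V\times X\to TZ$ by
$$(\mathrm{in}_1\gamma',\gamma,x)\mapsto k_i(\gamma',x),\qquad(\mathrm{in}_2\star,\gamma,x)\mapsto k_1(\gamma,x).$$
These are guarded if the $k_i$ are. By Lemma 14, they become equal after reindexing along $\langle\nu_R,\mathrm{id}\rangle$. Both constructions in the statement commute with reindexing, so their results on $\hat k_1$ and $\hat k_2$ also become equal after this reindexing. On solutions, $\langle\nu_R,\mathrm{id}\rangle$ agrees with $\langle\mathrm{in}_1,\mathrm{id}\rangle$. Along the latter, $\hat k_i$ reindexes to $k_i$. ∎

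For configurations whose worlds are contained in $R$, write $c\approx_Rc'$ if their behaviours agree for all structures and all environments satisfying the constraints. We read their denotations as morphisms on $[\![R]\!]$, by projection.

**Lemma 16.** *If $p_1,p_2$ are computations of the same type and $p_1\approx_Rp_2$, then $[\![p_1]\!]\equiv_R[\![p_2]\!]$ in every model.*

*Proof.* We use induction on the groundedness of $p_1$, for all $p_2$ and $R$.

*The joint tree.* We build a $T$-tree $J$ with root $(R,p_1,p_2)$. Its nodes are triples $(Q,c_1,c_2)$, where $Q$ extends $R$, each $c_i$ is a node of the tree of $p_i$, and $c_1\approx_Qc_2$. Such a node carries the object $[\![Q]\!]$. Exits will be given outcomes in $O+1$. There are three cases.

(a) *Some $c_i$ is not visible.* Advance the first such $c_i$. A silent step gives a silent node. A pure request $f(v)$ gives one unguarded child for each pattern $\pi$, with the constraint $f(v)=\pi$ added. The morphism of the node is the splitting of $[\![Q]\!]$ according to $f(v)$, followed by $\eta$.

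(b) *Both are visible and $Q$ has no solution.* The node is an exit with outcome $\mathrm{in}_2\star$.

(c) *Both are visible and $Q$ has a solution.* Every solution $(F,x)$ gives a structure, by applying $F$ to the base types and pure symbols. It also gives an environment satisfying the constraints, by using $x$ and distinct names for the function variables. Since $c_1\approx_Qc_2$, the two nodes have the same head and payload pattern, and their base components are related by $\equiv_Q$.

Corresponding probes of the payloads are related by $\approx$ over $Q$ extended by unconstrained variables. The induction hypothesis applies to them. By Lemma 15, corresponding function components are related by $\equiv_Q$. Hence the payloads are related by $\equiv_Q$.

If the $c_i$ are exits, make the node an exit with the outcome of $c_1$. If they are requests, perform the request of $c_1$ in the context $[\![Q]\!]$. For each answer, add its variables to $Q$ without constraints and advance both sides. The edges keep their marks.

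In all cases, the children satisfy the invariant by Definition 12. Every unguarded edge of $J$ advances at least one side along an unguarded edge, and no side along a guarded one. So $J$ is productive.

*Comparison with each side.* Let $S_J$ be the coproduct of the objects of $J$. Let
$$\mu\colon S_J\to_2T((O+1)+S_J)$$
be the system $m$ of $J$, with exits mapped to their outcomes. Write $\mathrm{fail}=\eta\,\mathrm{in}_1\mathrm{in}_2$. Define a guarded system $\tilde\mu$ by $\tilde\mu_j=[\mu_j,\mathrm{fail}]\,\nu_Q$ at $j=(Q,c_1,c_2)$.

Fix $i$, and let $S$, $m$ and $o$ belong to the tree of $p_i$. Put
$$f=[T(\mathrm{in}_1o+\mathrm{in}_1)\,m,\ \mathrm{fail}]\colon S+1\to_2T((O+1)+(S+1)).$$
Define $h\colon S_J\to S+1$ by $h_j=(\mathrm{in}_{c_i}\mathrm{pr}+\mathrm{id})\,\nu_Q$. Thus $h_j\equiv_Q\mathrm{in}_1\mathrm{in}_{c_i}\mathrm{pr}$. We claim that
$$T(\mathrm{id}+h)\,\mu_j\ \equiv_Q\ f\,\mathrm{in}_1\mathrm{in}_{c_i}\mathrm{pr}.\tag{4}$$
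We prove this by induction along the unguarded edges of $J$.

In case (a), the node takes each solution of $Q$ to a solution of the record of a child. The right side of (4) is unchanged by this step, whichever side is advanced. So the claim follows from the claim for the children. Case (b) is vacuous. For an exit in case (c), the claim follows from the relation between the payloads.

For a request in case (c), the two sides have the forms $k^*\tau\langle\mathrm{id},r\rangle$ and $k'^*\tau\langle\mathrm{id},r'\rangle$. Here $r$ and $r'$ apply the common head to the payloads of $c_1$ and $c_i$, so $r\equiv_Qr'$. The continuations satisfy $k\equiv_Qk'$. At an unguarded answer this is the inner induction hypothesis, and at a guarded answer it is the stated property of $h$. Lemma 15 now gives (4).

By (3) and (4), $T(\mathrm{id}+h)\tilde\mu=fh$ holds in $\mathbf C$. Uniformity gives $\tilde\mu^\dagger=f^\dagger h$, and (1) gives $f^\dagger\mathrm{in}_1=T(\mathrm{in}_1o)\,m^\dagger$. At the root, Theorem 7 therefore yields
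$$\tilde\mu^\dagger\mathrm{in}_{\mathrm{root}}\ \equiv_R\ (T\mathrm{in}_1)[\![p_i]\!].$$
The left side does not depend on $i$. So $(T\mathrm{in}_1)[\![p_1]\!]\equiv_R(T\mathrm{in}_1)[\![p_2]\!]$.

It remains to cancel $T\mathrm{in}_1$. Let $k\colon[\![R]\!]\times(O+1)\to TO$ return outcomes in $O$ and run $[\![p_1]\!]$ on failure. Then $k^*\tau(\mathrm{id}\times T\mathrm{in}_1)=\mathrm{pr}_2$. Pairing with the identity and composing with $k^*\tau$ gives $[\![p_1]\!]\equiv_R[\![p_2]\!]$. ∎

*Proof of Theorem 13.* We may assume that $\Gamma$ is a world. Lemma 16, for a record without constraints, shows that 1 implies 2. Clearly 2 implies 3.

For the last implication, we claim that in a tree model
$$\beta(c,\rho)={\downarrow}^*([\![c]\!]({\uparrow}\rho)).$$
By Lemma 6, the right side is unchanged by silent steps and answered pure requests. At a visible node, the definition of $N_h$ gives it the label prescribed by Definition 12. Its subtrees are the corresponding expressions for the successors and probes. For probes, we use that Kleisli composition does not change a tree without leaves. The claim follows by coinduction, so 3 implies 1. ∎

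## 6 Necessity of the Hypotheses

**Theorem 17.** *Let $(\mathbf C,T)$ satisfy the standing assumptions, except possibly naturality, codiagonal and strength. These three laws hold if and only if $p\approx q$ implies $[\![p]\!]=[\![q]\!]$ for every signature and every interpretation in $(\mathbf C,T)$.*

*Proof.* Theorem 13 gives one direction. For the other, take an instance of one of the laws. Introduce base types for its objects and effect symbols for its Kleisli morphisms. By uniformity, $(f\,\mathrm{pr}_2)^\ddagger=f^\dagger\mathrm{pr}_2$. So a loop whose body ignores the outer context denotes a plain iterate. In particular, $f^\dagger$ is denoted by
$$I=\mathsf{handleit}\ e=x_0\ \mathsf{in}\ x.\,\mathsf{gcase}\ f(x)\ \mathsf{of}\ \mathsf{inl}\,y\mapsto\mathsf{ret}\,y;\ \mathsf{inr}\,x'\mapsto\mathsf{raise}_e\,x'.$$
The two sides of each law are denoted by programs, as follows.

- *Naturality.* Take $\mathsf{do}\ y\leftarrow I;g(y)$, and $I$ with $\mathsf{ret}\,y$ replaced by $g(y)$. Here $g(y)$ calls an effect symbol $Y\to Z[0]$ and returns its result.
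- *Codiagonal.* Use $f\colon X\to Y[X+X]$. One program is a single loop that restarts on both guarded results. The other consists of two nested loops, with the first result restarting the outer loop and the second the inner loop.
- *Strength.* Take $\mathsf{do}\ y\leftarrow I;\mathsf{ret}\langle w,y\rangle$, and the loop over $W\times X$ that carries $w$ along and returns $\langle w,y\rangle$.

Each pair is equal in every model, and so is related by $\approx$, by Theorem 13. By hypothesis it is equal in $(\mathbf C,T)$. ∎

It is natural to hope that Theorem 13 holds without countable coproducts, which the denotational semantics does not need. This is false.

**Theorem 18.** *There are closed programs $p\approx q$ of type $1$, without function types, and an interpretation in which $[\![p]\!]\ne[\![q]\!]$. The interpretation uses a strong guarded iterative monad, with representable guarded morphisms, on an elementary topos with a natural numbers object.*

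*Proof.* Let $P=((u_1,v_1),\dots,(u_k,v_k))$ be an instance of Post's correspondence problem over $\{0,1\}$. Take a base type $b$, an effect symbol $\mathit{tick}\colon1\to0[1]$, and value symbols
$$\mathit{zero}\colon1\to b,\qquad\mathit{next}\colon b\to b,\qquad\mathit{index}\colon b\to k,\qquad\mathit{letter}\colon b\to3.$$
Here $k$ and $3$ are finite sums of $1$, and the three letters are $0$, $1$ and $\#$. Let $q$ tick forever.

The program $p_P$ is a loop with three registers $x,y,y'$, initially $\mathit{zero}$. In each round it ticks and reads $i=\mathit{index}(x)$. It checks that the letters from $y$ onwards spell $u_i$ and that those from $y'$ onwards spell $v_i$, advancing both registers by $\mathit{next}$ as it reads. If a check fails, it continues as $q$. If both registers now see $\#$, it returns. Otherwise it advances $x$ and starts the next round.

Suppose that $p_P$ returns in some structure. Then the word before the first $\#$ equals both $u_{i_1}\cdots u_{i_n}$ and $v_{i_1}\cdots v_{i_n}$, for the indices read, so $P$ is solvable. Conversely, a solution gives a structure on $\mathbb N$ in which $p_P$ returns. Thus $p_P\approx q$ exactly when $P$ is unsolvable.

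The interpretations described in the theorem, with chosen categorical structure, are the models of a first-order theory computable from $P$. The equation $[\![p_P]\!]=[\![q]\!]$ is a sentence of its language, also computable from $P$.

If $P$ is solvable, this sentence fails in a model of the theory. Take the monad $X\times\mathbb N^*+\mathbb N^\omega$ on the topos of sets of rank below $\omega+\omega$, let $\mathit{tick}$ output $0$, and use the structure given by a solution.

If the theorem were false, the sentence would hold in all models whenever $P$ is unsolvable. By Gödel's completeness theorem, the unsolvable instances would then be recursively enumerable. This contradicts the undecidability of Post's problem. ∎

The same proof applies after adding any recursively enumerable set of first-order axioms that hold for this trace monad under all interpretations of the value symbols. No such axioms can replace countable coproducts in Theorem 13.

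## 7 Conclusions and Further Work

The operational semantics of guarded iteration can be made as generic as its denotational semantics. Over categories with countable coproducts, the Elgot laws suffice for adequacy at all types. The equations valid in all models are exactly the behavioural equivalences, and guarded iterative tree monads on sets already detect every failure of equivalence.

Two questions about the hypotheses remain open. Theorem 17 assumes uniformity, and we have not shown that it is needed in full strength. The counterexample of Theorem 18 uses pure tests, and we have not determined whether countable coproducts are needed for signatures without value symbols. It would also be interesting to extend the cutting argument from guarded iteration to guarded recursion.
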